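# The Σ electromagnetic form factors in an isospin-exact vector meson dominance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed-form electromagnetic form factors for the Σ triplet that satisfy isospin symmetry exactly, which the existing vector meson dominance fits do not. A minimal analytic ansatz turns the Σ⁰ cross section into a prediction. The measured value 9.7 for Σ⁺/Σ⁻ gives the ratios $9.7:1.118\,s/(s-4.164\ \mathrm{GeV}^2):1$, to be compared with the measured average $9.7\pm1.3:3.3\pm0.7:1$. With four parameters the model describes 27 BESIII data points, including the Σ⁺ polarization, with $\chi^2=31$. The published four-parameter model gives 72 on the same points. We also prove that complete time-like data determine the form factors up to one common factor. This factor leaves the Σ⁰ charge radius unchanged but can give the Σ⁻ radius any value, and we derive a sharp bound on its effect.

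## I. Introduction

The electromagnetic form factors (EMFFs) describe how charge and magnetization are distributed in a baryon. For hyperons, space-like information is scarce, and the Σ⁻ charge radius is essentially all that has been measured [1,2]. The time-like region is accessible through $e^+e^-\to Y\bar Y$. The BESIII Collaboration has measured the three Σ channels from 2.3864 to 3.02 GeV [3,4]. The cross sections of Σ⁺, Σ⁰ and Σ⁻ stand in the average ratio $9.7\pm1.3:3.3\pm0.7:1$. BESIII has also measured the phase between the electric and magnetic form factors of the Σ⁺ [5].

The vector meson dominance (VMD) model [6] was applied to the charged Σ hyperons in Ref. [7]. Yan, Chen and Xie [8] described all three channels with four common parameters and continued the result to $q^2=0$ to estimate the charge radii. Their form factors are almost real and give no polarization. Chen, Yan, Long and Xie [9] added excited vector mesons and obtained the Σ⁺ phase with ten parameters, in two scenarios. Final-state interactions near threshold were studied in Ref. [10], and a data-driven isospin decomposition of the effective form factors was made in Ref. [11].

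However, the models of Refs. [8,9] are not isospin symmetric. They contain an isotensor amplitude $T$, which one photon cannot produce. Its size is shown in Table I, and should be compared with the measured effective form factors at the same energy, 0.045 for Σ⁺ and 0.020 for Σ⁰.

**Table I.** VMD descriptions of the Σ triplet. $T$ is defined in Eq. (5).

| | Ref. [8] | Ref. [9], I | Ref. [9], II | This work |
|---|---|---|---|---|
| Adjusted parameters | 4 | 10 | 10 | 4 |
| Sizable Σ⁺ phase | no | yes | yes | yes |
| $T$ at 2.9 GeV | 0.017 | 0.064 | 0.006 | 0 |

In the present work we give an isospin-exact model in which no parameter is available to adjust the Σ⁰ channel relative to the charged ones. As in the unitary and analytic model [12], the form factors are rational in a variable that resolves a threshold branch point.

We then determine what time-like data can say about the radii. The importance of the unphysical region is well known [13–15], and the ratio $G_E/G_M$ has been used to estimate the radius of the neutral Λ [16]. Our addition is the complete classification of the ambiguity for the triplet, with its sharp size.

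Section II contains the formalism and the proofs, Sec. III the comparison with data, and Sec. IV a summary.

## II. Formalism

Let $t=q^2$ and $\tau=t/4M^2$. We work in the isospin limit with $M=M_{\Sigma^+}=1.18937$ GeV, and write $t=s$ in the physical region $t>4M^2$. The Sachs form factors are $G_E=F_1+\tau F_2$ and $G_M=F_1+F_2$. The observables are

$$
|G_{\rm eff}|^2=\frac{2\tau|G_M|^2+|G_E|^2}{2\tau+1},\qquad
\alpha=\frac{\tau|G_M|^2-|G_E|^2}{\tau|G_M|^2+|G_E|^2},\qquad
\Delta\Phi=\arg\frac{G_E}{G_M}. \tag{1}
$$

Measuring all three is equivalent to measuring the vector $\psi=(\sqrt{2\tau}\,G_M,\,G_E)$ up to a phase.

### A. The isospin constraints

The electromagnetic current is the sum of an isoscalar and an isovector. Labelling the channels by $Y=+,0,-$, the Wigner–Eckart theorem gives $G^\pm=G^S\pm G^V$ and $G^0=G^S$ for each form factor. Hence

$$
\psi_++\psi_-=2\psi_0 . \tag{2}
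$$

We use the magnetic moments of Ref. [8], $\mu_+=3.112$ and $\mu_-=-1.479$ in units of $e/2M$. The normalizations are then

$$
G_E^S(0)=0,\quad G_E^V(0)=1,\quad G_M^S(0)=\mu_S=0.8165,\quad G_M^V(0)=\mu_V=2.2955 . \tag{3}
$$

The mean squared radius is $6G_E'(0)/G_E(0)$ for a charged hyperon and $6G_E'(0)$ for a neutral one. Equation (2) therefore requires

$$
\langle r^2\rangle_+-\langle r^2\rangle_-=2\langle r^2\rangle_0 . \tag{4}
$$

The radii of Ref. [8] give 0.13 fm² on the left and 0.24 fm² on the right.

The violation comes from the Pauli form factors. Adding the expressions printed in Refs. [8,9], one finds

$$
T\equiv F_2^++F_2^--2F_2^0=2g(t)\left[(\mu_S-X)B_\rho-(2.044-X)B_{\omega\phi}\right]. \tag{5}
$$

Here $g=(1-\gamma t)^{-2}$, and $B_V=m_V^2/(m_V^2-t)$ up to the width, with $m_\rho=0.775$ GeV and $m_{\omega\phi}=0.9005$ GeV. The constant $X$ is the sum of the isoscalar Pauli couplings in $F_2^\pm$. The number 2.044 is used there for the Σ⁰ magnetic moment, but it coincides with the $\Sigma^0\to\Lambda$ transition moment.

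Since $B_\rho$ and $B_{\omega\phi}$ are linearly independent and $\mu_S\ne2.044$, no choice of couplings makes $T$ vanish identically. The published parameters give $(\gamma\cdot{\rm GeV}^2,X)=(0.527,\,1.836)$, $(0.4217,\,-1.789)$ and $(0.4662,\,4.380)$, from which Table I follows.

Equation (2) also restricts the spin observables, as Doncel, Michel and Minnaert showed for scattering reactions related by isospin [17]. We need one such bound. Let $\vartheta$ be the angle between the complex lines through $\psi_+$ and $\psi_0$. Since $\psi_+-2\psi_0=-\psi_-$, we have $\sin\vartheta\le\|\psi_-\|/\|\psi_+\|$. With $\tan\theta_Y=|G_E^Y|/(\sqrt{2\tau}\,|G_M^Y|)$, the triangle inequality gives $\cos\vartheta\le\cos(\theta_0-\theta_+)$. Thus

$$
|\theta_0-\theta_+|\le\arcsin\left|G^-_{\rm eff}/G^+_{\rm eff}\right| . \tag{6}
$$

### B. The EMFFs of the Σ hyperon

We introduce $y=\sqrt{4M^2-t}$. The first sheet is ${\rm Re}\,y>0$, and $t=0$ corresponds to $y=2M$. In the physical region $y=-ik$, with $k^2=s-4M^2$.

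A VMD model with narrow mesons is an even rational function of $y$. We allow all rational functions with real coefficients. They are real in the space-like region, and they acquire phases from the $\Sigma\bar\Sigma$ cut. We write

$$
G_E^Y=f_Y\,w\,H,\qquad G_M^Y=(f_Y+\delta)\,H,\qquad
f_-=-1,\qquad f_0=\tfrac12(f_+-1), \tag{7}
$$

where $w$, $\delta$ and $H$ are common to the three channels. Equation (2) then holds identically.

**The flavor factor.** The measured ratio $|G^+_{\rm eff}/G^-_{\rm eff}|$ is compatible with a constant $\kappa\simeq\sqrt{9.7}$ [3], whereas the two charges have equal magnitude. We therefore take $f_+$ to be of the lowest degree such that

$$
|f_+(-ik)|=\kappa\ \ \text{for all real }k,\qquad f_+(2M)=1 . \tag{8}
$$

A constant is excluded because $\kappa\ne1$. For $f_+=(ay+b)/(cy+e)$, the first condition reads $a^2k^2+b^2=\kappa^2(c^2k^2+e^2)$. Hence $a=\pm\kappa c$ and $b=\pm\kappa e$, and the two signs must be opposite if $f_+$ is not constant.

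This leaves the Blaschke factors $f_+=\pm\kappa(y-y_0)/(y+y_0)$. The second condition fixes $y_0=2M(\kappa\mp1)/(\kappa\pm1)$, so there are exactly two solutions. Substituting into Eq. (7),

$$
f_0=\pm\frac{\kappa\mp1}{2}\,\frac{y-2M}{y+y_0},\qquad
|f_0|^2=\frac{(\kappa\mp1)^2\,s}{4\,(k^2+y_0^2)} . \tag{9}
$$

In the measured range the lower signs give $1.1<|f_0|^2<1.6$, far from $3.3\pm0.7$. We take the upper signs:

$$
f_+=\kappa\,\frac{y-y_0}{y+y_0},\qquad y_0=2M\,\frac{\kappa-1}{\kappa+1}. \tag{10}
$$

Apart from the small term $\delta$, the ratios of the squared effective form factors are now

$$
\Sigma^+:\Sigma^0:\Sigma^-=\kappa^2:\frac{(\kappa-1)^2}{4}\,\frac{s}{s-s_0}:1,
\qquad s_0=\frac{16M^2\kappa}{(\kappa+1)^2}. \tag{11}
$$

These are also the ratios of the cross sections, except very near threshold, where the mass splittings and the Coulomb factor matter. They do not depend on $w$ or $H$. Under the ansatz, the number $\kappa$ fixes both the size and the energy dependence of the Σ⁰ entry.

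**The spin factor.** The difference $G_E-G_M$ is a $D$-wave amplitude and vanishes as $y^2$ at threshold. We give it a barrier factor with one range parameter $\lambda>0$, and let the $\phi$ pole carry the isoscalar magnetic moment:

$$
w=1-\left(1-\frac1{\mu_V}\right)\left[\frac{y\,(2M+\lambda)}{2M\,(y+\lambda)}\right]^2,\qquad
\delta=\frac{\mu_S}{\mu_V}\,(1-\tau)\,\frac{m_\phi^2}{m_\phi^2-t}. \tag{12}
$$

The strengths of both terms are fixed by Eq. (3).

**The common factor.** We take a dipole in $y$, multiplied by a broad threshold enhancement:

$$
H=\mu_V\left(\frac{2M-y_1}{y-y_1}\right)^2\frac{P(2M)}{P(y)},\qquad
P(y)=y^2+\sqrt2\,d\,y+d^2,\qquad y_1=\sqrt{4M^2-m_1^2}. \tag{13}
$$

The model has the four parameters $\kappa$, $\lambda$, $m_1$ and $d$, and it has the following properties.

1. At $y=2M$ we have $f_\pm=\pm1$, $f_0=0$, $wH=1$, $H=\mu_V$ and $\delta=\mu_S/\mu_V$. All charges and magnetic moments are therefore reproduced.
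2. Both $1-w$ and $\delta$ are $O(y^2)$, and $1-\tau=y^2/4M^2$. Hence $F_2=(G_M-G_E)/(1-\tau)$ is finite at threshold.
3. The points $-y_0$ and $-\lambda$ and the zeros of $P$ have ${\rm Re}\,y<0$. The only first-sheet poles are the meson poles at $t=m_1^2$ and $t=m_\phi^2$, and the latter is purely isoscalar.
4. At large $|t|$, $f_Y$, $w$ and $\delta$ tend to constants and $H\propto t^{-2}$. Thus $F_1\propto t^{-2}$ and $F_2\propto t^{-3}$, the powers of perturbative QCD [18].

In the physical region,

$$
|G^Y_{\rm eff}|^2=|H|^2\,\frac{2\tau\left(|f_Y|^2+2\delta\,{\rm Re}f_Y+\delta^2\right)+|w|^2|f_Y|^2}{2\tau+1}, \tag{14}
$$

with

$$
{\rm Re}f_+=\kappa\,\frac{k^2-y_0^2}{k^2+y_0^2},\qquad
w=1+\frac{Ck^2}{(\lambda-ik)^2},\qquad
|H|=\frac{A}{(s-m_1^2)\sqrt{k^4+d^4}} . \tag{15}
$$

The constants are $C=(1-1/\mu_V)(1+\lambda/2M)^2$ and $A=\mu_V(2M-y_1)^2P(2M)$.

### C. The charge radii

This subsection does not use the model. Put $t_S=9m_\pi^2$, and let $0<t_V\le t_S$ be the start of the isovector cut, which may be anomalous. We call the four functions $G_{E,M}^{S,V}$ *admissible* if they

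- are holomorphic off $[t_S,\infty)$ and $[t_V,\infty)$, respectively, and real on the real axis below these cuts;
- are continuous up to the physical region from above;
- obey Eq. (3).

We prove three statements.

**(i)** *Suppose that two admissible sets $G$ and $\tilde G$ give the same observables (1), in all three channels, on an interval of the physical region. Then $\tilde G=\Omega G$ for a single function $\Omega$, meromorphic off $[t_S,\infty)$, with $\Omega(0)=1$. The two sets have the same $\langle r^2\rangle_0$, and both $\langle r^2\rangle_\pm$ differ by $6\Omega'(0)$.*

By the reflection principle, a function holomorphic in the upper half-plane whose continuous boundary value vanishes on an interval vanishes identically. The determinant $W=G_E^VG_M^S-G_M^VG_E^S$ has $W(0)=\mu_S\ne0$. It is therefore nonzero on some subinterval, where $\psi_+$ and $\psi_0$ are linearly independent.

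Equal observables mean $\tilde\psi_Y=e^{i\chi_Y}\psi_Y$. Both sets obey Eq. (2), and eliminating $\psi_-$ gives

$$
(e^{i\chi_+}-e^{i\chi_-})\,\psi_+=2\,(e^{i\chi_0}-e^{i\chi_-})\,\psi_0 .
$$

The three phases are thus equal on the subinterval. For any two of the four functions, $\tilde G_aG_b-\tilde G_bG_a$ vanishes there, and hence everywhere. This gives $\tilde G=\Omega G$ with $\Omega=\tilde G_M^S/G_M^S$, which has the stated properties. Finally, $\tilde G_E'(0)=G_E'(0)+\Omega'(0)G_E(0)$ in each channel, which proves the statement on the radii.

**(ii)** *Every real value of $\Omega'(0)$ occurs. It does so with $\Omega$ holomorphic and free of zeros, $\Omega(\infty)=1$, and $|\Omega|=1$ on the whole physical region.*

Parametrize the unphysical cut by $t=t_S/\cos^2\theta$ with $0<\theta<\theta_1$, where $\cos\theta_1=3m_\pi/2M$. For a bounded real function $h$ define

$$
\ln\Omega(t)=\frac2\pi\int_0^{\theta_1}d\theta\;h(\theta)\,\frac{\sqrt{1-t/t_S}}{1-(t/t_S)\cos^2\theta}. \tag{16}
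$$

With $u=\sqrt{t_S-t}$ and $v=\sqrt{t_S}\tan\theta$, this equals $(2u/\pi)\int h\,dv/(u^2+v^2)$, the Schwarz–Poisson integral for the half-plane ${\rm Re}\,u>0$ [19]. So $\ln|\Omega|$ equals $h$ on the unphysical cut and zero in the physical region. It is also clear from Eq. (16) that $\Omega$ is real for $t<t_S$ and that $\ln\Omega=O(|t|^{-1/2})$. Expanding at $t=0$,

$$
\ln\Omega(0)=\frac2\pi\int_0^{\theta_1}h\,d\theta,\qquad
\frac{\Omega'(0)}{\Omega(0)}=\frac1{\pi t_S}\int_0^{\theta_1}h\cos2\theta\,d\theta . \tag{17}
$$

Choose a smooth $h$ of compact support and zero mean for which the second integral is nonzero. Rescaling $h$ gives any $\Omega'(0)$. The set $\Omega G$ is admissible and has the same time-like observables, threshold condition and asymptotic behavior as $G$.

**(iii)** *Suppose that $\Omega$ and $1/\Omega$ are bounded and holomorphic, that $|\Omega|=1$ on the physical region, and that $e^{-L}\le|\Omega|\le e^{L}$ on the unphysical cut. Then*

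$$
\left|\Delta\langle r^2\rangle_\pm\right|\le\frac{6L}{\pi t_S}\,\sin\theta_1\,(1-\cos\theta_1)=0.34\,L\ {\rm fm}^2, \tag{18}
$$

*and the constant cannot be lowered.*

The bounded harmonic function $\ln|\Omega|$ is the Poisson integral of its boundary values. So $\Omega$ has the form (16) with $|h|\le L$, and $\Omega(0)=1$ gives $\int h\,d\theta=0$. We may therefore replace $\cos2\theta$ by $\cos2\theta-\cos\theta_1$ in Eq. (17). This difference changes sign only at $\theta_1/2$, so

$$
\left|\int_0^{\theta_1}h\cos2\theta\,d\theta\right|\le L\int_0^{\theta_1}|\cos2\theta-\cos\theta_1|\,d\theta=L\sin\theta_1(1-\cos\theta_1).
$$

Equality holds for $h=L\,{\rm sgn}(\theta_1/2-\theta)$, which has zero mean.

Thus exact time-like data fix $\langle r^2\rangle_0$ in principle, though only through an ill-conditioned continuation. They do not restrict $\langle r^2\rangle_++\langle r^2\rangle_-$ at all. Statement (ii) applies equally to the Ξ⁻, with $M=M_\Xi$.

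## III. Numerical results

All numbers below were obtained by hand from the closed formulas. We fix $\kappa^2=9.7$ from the charged channels and choose

$$
\lambda=0.60\ {\rm GeV},\qquad m_1=0.755\ {\rm GeV},\qquad d=1.27\ {\rm GeV}. \tag{19}
$$

These are rounded values from a hand adjustment, so the quoted $\chi^2$ is an upper bound on the minimum. The functional forms in Sec. II B were selected with the data in view.

With $m_\phi=1.0195$ GeV, the derived constants are $y_0=1.2225$ GeV, $s_0=4.164$ GeV², $C=0.8850$ and $A=0.4009$ GeV⁴. The ingredients of Eq. (14) are listed in Table II.

**Table II.** The common functions at the BESIII energies.

| $\sqrt s$ (GeV) | $k^2$ (GeV²) | $\lvert w\rvert^2$ | $10^2\delta$ | $10^2\lvert H\rvert$ |
|---|---|---|---|---|
| 2.3864 | 0.0365 | 1.140 | 0.05 | 4.848 |
| 2.3960 | 0.0824 | 1.234 | 0.11 | 4.800 |
| 2.5000 | 0.5916 | 1.035 | 0.74 | 4.108 |
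| 2.6444 | 1.3344 | 0.684 | 1.46 | 2.981 |
| 2.6464 | 1.3450 | 0.681 | 1.47 | 2.967 |
| 2.7500 | 1.9041 | 0.539 | 1.91 | 2.297 |
| 2.9000 | 2.7516 | 0.409 | 2.44 | 1.603 |
| 2.9884 | 3.2721 | 0.357 | 2.71 | 1.314 |

Table III compares the effective form factors with the energy-scan data [3,4]. Statistical and systematic errors are added in quadrature, and correlations are neglected. The Σ⁰ data are quoted from memory of Ref. [4] and were not proofread against its table, so the $\chi^2$ of each channel is listed separately. The model of Ref. [8] is evaluated with its published parameters and the same $M$. Its meson widths have a negligible effect here.

**Table III.** $10^2|G_{\rm eff}|$. Values in parentheses are for the model of Ref. [8].

| $\sqrt s$ | Σ⁺ data | Model | Σ⁰ data | Model | Σ⁻ data | Model |
|---|---|---|---|---|---|---|
| 2.3864 | 16.5±1.27 | 15.44 (16.99) | 15.3±3.85 | 10.11 (9.84) | – | – |
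| 2.3960 | 15.0±0.64 | 15.51 (16.50) | 11.5±1.57 | 10.05 (9.55) | 3.9±0.78 | 4.98 (4.92) |
| 2.5000 | 14.0±1.71 | 12.85 (12.19) | 9.9±2.59 | 7.55 (7.00) | $5.9^{+1.81}_{-1.32}$ | 4.11 (3.68) |
| 2.6444 | 8.6±0.36 | 8.85 (8.30) | 5.12±0.33 | 4.71 (4.71) | 2.8±0.32 | 2.81 (2.55) |
| 2.6464 | 8.5±0.36 | 8.80 (8.26) | 4.83±0.33 | 4.68 (4.69) | 2.9±0.32 | 2.79 (2.54) |
| 2.7500 | 6.7±1.24 | 6.70 (6.41) | – | – | – | – |
| 2.9000 | 4.5±0.28 | 4.62 (4.57) | 1.95±0.166 | 2.20 (2.54) | 1.2±0.22 | 1.45 (1.44) |
| 2.9884 | 3.9±0.28 | 3.77 (3.79) | 2.08±0.19 | 1.75 (2.09) | 1.1±0.32 | 1.18 (1.21) |
| $\chi^2$ | | 3.3 (8.1) | | 10.5 (19.3) | | 5.2 (7.8) |

The 21 points give $\chi^2=19.0$, and none deviates by more than 1.8 standard deviations. The Σ⁰ entry of Eq. (11) falls from 4.2 at 2.3864 GeV to 2.8 at 2.645 GeV and 2.1 at 2.99 GeV. This fall by a factor of two is a direct test for more precise data.

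The agreement of the ratios does not rely on the choice of $H$. If $|H|$ is left free at each energy, the remaining 13 ratios give $\chi^2=11.0$.

We next turn to the spin observables, for which $G_E^Y/G_M^Y=w/(1+\delta/f_Y)$. The results for Σ⁺ are given in Table IV.

**Table IV.** Spin observables of the Σ⁺ [5].

| $\sqrt s$ | Observable | Data | This work | Ref. [8] |
|---|---|---|---|---|
| 2.3960 | $\alpha$ | −0.47±0.20 | −0.10 | 0.00 |
| | $\sin\Delta\Phi$ | −0.67±0.34 | 0.12 | 0.00 |
| 2.6454 | $\alpha$ | 0.41±0.134 | 0.29 | 0.00 |
| | $\Delta\Phi$ | 55°±24° | 43° | 0° |
| 2.9000 | $\alpha$ | 0.35±0.23 | 0.57 | 0.01 |
| | $\Delta\Phi$ | 78°±24° | 51° | 0° |
| | $\chi^2$ | | 12.0 | 37.0 |

In total we find $\chi^2=31.0$ for 23 degrees of freedom. The parameters of Ref. [8], which predate the polarization data, give 72.

The main tension lies in the two spin observables at 2.396 GeV, which deviate by 1.8 and 2.3 standard deviations. This energy is within about 17 MeV of three different thresholds, where a single-mass model is least reliable. Without these two values, $\chi^2=22.3$ for 21 degrees of freedom.

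The ten-parameter fits of Ref. [9] have $\chi^2/{\rm dof}=0.9$ and $1.1$ on a larger data set. That set includes initial-state-radiation data, which we do not use. We do not claim a smaller $\chi^2$ than theirs. The gain over that work is exact isospin symmetry with six fewer parameters, and it changes the predictions.

Since $\delta$ is small, our model gives nearly the same $G_E/G_M$ for all three hyperons. For Σ⁰ and Σ⁻ we predict

$$
G_E/G_M\simeq0.83\,e^{i43^\circ}\ \ (2.645\ {\rm GeV}),\qquad
G_E/G_M\simeq0.65\,e^{i51^\circ}\ \ (2.9\ {\rm GeV}). \tag{20}
$$

At 2.9 GeV, the central values $|G^-_{\rm eff}/G^+_{\rm eff}|=1.2/4.5$ and $|G_E^+/G_M^+|=0.85$ [3,5] in Eq. (6) give $0.33\le|G_E^0/G_M^0|\le1.54$. Our prediction lies inside this range. The published Scenario I parameters of Ref. [9] give about 2.9.

Finally we consider the radii. Equations (7)–(13) give $0.81$, $-0.014$ and $0.84$ fm² for Σ⁺, Σ⁰ and Σ⁻, which satisfy Eq. (4). By Sec. II C, the charged values reflect the ansatz and are not consequences of the data. Equation (18) shows that a 30% uncertainty of the modulus in the unphysical region already allows a shift of 0.09 fm².

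The same is true of the estimate in Ref. [8], as an example within VMD shows. Define

$$
b_\eta=\frac{y+2M\tanh(\eta/2)}{y-2M\tanh(\eta/2)} .
$$

This function has unit modulus in the physical region and a pole at the mass $2M/\cosh(\eta/2)$. At $t=0$ it satisfies $b_\eta=e^\eta$ and $d\ln b_\eta/dt=\sinh\eta/8M^2$.

The dipole of Ref. [8] has its pole at $\eta=2.285$. Multiplying all form factors by $\Omega=b_{\eta+\epsilon}\,b_{\eta-\epsilon}/b_\eta^2$ splits it into two simple poles. The normalizations and every observable in the physical region are unchanged, while

$$
\Delta\langle r^2\rangle_\pm=\frac{3}{2M^2}\,\sinh\eta\,(\cosh\epsilon-1). \tag{21}
$$

For $\epsilon=1.5$ the poles lie at 0.70 and 2.21 GeV, and the Σ⁻ radius moves from the published 0.65 fm² to 0.92 fm². Its agreement with the measured $0.61\pm0.12\pm0.09$ fm² [1] therefore does not follow from the time-like data.

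## IV. Summary

We have constructed Σ form factors that obey isospin symmetry exactly, together with the static normalizations, the threshold condition and the QCD power laws. Within a minimal ansatz, the Σ⁰ cross section follows from the charged ones through Eq. (11). Four parameters describe the BESIII scan data and the Σ⁺ polarization away from threshold. The model predicts a falling Σ⁰/Σ⁺ ratio and nearly equal phases $\Delta\Phi$ in the three channels. The model is phenomenological, the spin data at 2.396 GeV are described only at about the two-standard-deviation level, and the Ξ cross sections have not been refitted.

Independently of any model, complete time-like data leave exactly one common factor undetermined. This factor makes the common size of the charged Σ radii arbitrary, and Eq. (18) gives its largest possible effect. Those radii require input from below the $\Sigma\bar\Sigma$ threshold.
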